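\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,array,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\OO{\mathcal O}
\def\PP{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\tr{\operatorname{tr}}
\def\nr{\operatorname{nr}}
\def\JS#1#2{\left(\frac{#1}{#2}\right)}
\def\SM#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Ramanujan-type identities for Shimura curves: a short proof]
{A short proof of Yang's Ramanujan-type identities for Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2013, Yang attached a pair of Ramanujan-type identities to each of
$24$ rational CM-points on a Shimura curve of discriminant $6$. He
proved $20$ of the pairs by computing Hecke operators on automorphic
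forms of large weight, and found the other four numerically. In this
paper, we prove all $24$ pairs without computing any Hecke operator or
modular equation. A Wronskian gives each pair up to one unknown
constant. A $p$-adic argument confines this constant to an explicit
arithmetic progression, and a few decimal places then determine it.
\end{abstract}
\maketitle

\section{Introduction}

Ramanujan's series for $1/\pi$ \cite{Ramanujan}, such as
$$
  \sum_{n=0}^\infty\left(n+\frac16\right)\frac{(1/2)_n^3}{n!^3\,4^n}
  =\frac2{3\pi},\qquad (a)_n=\frac{\Gamma(a+n)}{\Gamma(a)},
$$
come from CM-points on modular curves. The shape of such a formula is
explained by Legendre's relation and Clausen's identity
\cite{Chudnovsky}. The laborious part is to find the constant term of
the linear factor, here $1/6$. Yang \cite{Yang} discovered analogous
series on the Shimura curve $X_6^\ast$, where Gamma values take the
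place of $\pi$. Since this curve has no cusps, $q$-expansions are not
available, and the constant term is harder to reach. Yang obtained it
by computing the Hecke operators $T_p$, $5\le p\le19$, in weights up to
$8(p+1)$ by the method of \cite{Yang-Schwarzian}, forming resultants,
and selecting a root of the resulting polynomial. The purpose of this
paper is to show that none of these computations is needed.

Following \cite{Yang}, put
\begin{gather*}
  A_n=\frac{(1/12)_n(1/4)_n(5/12)_n}{(1/2)_n(3/4)_nn!},\qquad
  A'_n=\frac{(7/12)_n(3/4)_n(11/12)_n}{(3/2)_n(5/4)_nn!},\qquad
  C_1=\frac4{\sqrt[4]{12}}\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2},\\
  B_n=\frac{(1/12)_n(1/3)_n(7/12)_n}{(2/3)_n(5/6)_nn!},\qquad
  B'_n=\frac{(5/12)_n(2/3)_n(11/12)_n}{(4/3)_n(7/6)_nn!},\qquad
  C_2=\frac3{\sqrt[6]2}\frac{\Gamma(2/3)^3}{\Gamma(1/3)^3}.
\end{gather*}

\begin{Theorem}\label{theorem: identities}
For each row of the first table below,
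\begin{align*}
  \sum_{n=0}^\infty(R_1n+R_2)A_n\JS MN^n
  &=R_3^{1/2}|M|^{3/4}N^{1/4}C_1,\\
  \sum_{n=0}^\infty(R_1n+R_1/2+R_2)A_n'\JS MN^n
  &=R_3^{1/2}|M|^{1/4}N^{3/4}C_1^{-1}.
\end{align*}
{\scriptsize
$$\extrarowheight3pt\arraycolsep4pt
\begin{array}{l|rrrrr}\hline\hline
 D & M & N & R_1 & R_2 & R_3\\ \hline
-120 & -7^4 & 3^3\,5^3 & 74480 & 6860/3 & 5\\
-52 & 2^2\,3^7 & 5^6 & 64584 & 972 & 1\\
-132 & 2^4\,11^2 & 5^6 & 226512 & 1936 & 11\\
-75 & -11^4 & 2^{10}\,3^3\,5 & 946220 & 33275/3 & 2\\
-43 & -3^7\,7^4 & 2^{10}\,5^6 & 159971868 & 3417309 & 2\\
-88 & 3^7\,7^4 & 5^6\,11^3 & 324590112 & 3667356 & 11\\
-312 & 7^4\,23^4 & 5^6\,11^6 & 212826755232 & 901428696 & 6\\
-148 & 2^2\,3^7\,7^4\,11^4 & 5^6\,17^6 & 1027794972204 & 17528128002 & 1\\
-232^\dagger & -3^7\,7^4\,11^4\,19^4 & 5^6\,23^6\,29^3
     & 2443514820645762864 & 37910578302227862 & 58\\
-708^\dagger & 2^8\,7^4\,11^4\,47^4\,59^2 & 5^6\,17^6\,29^6
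     & 6167093737665689901072 & 99165724038088434496 & 59\\
-163^\dagger & -3^{11}\,7^4\,19^4\,23^4 & 2^{10}\,5^6\,11^6\,17^6
     & 3071651418339975941652 & 15473113111724338791 & 2\\
\hline\hline
\end{array}
$$}%
For each row of the second table,
\begin{align*}
  \sum_{n=0}^\infty(R_1n+R_2)B_n\JS MN^n
  &=R_3^{1/2}|M|^{2/3}N^{1/3}C_2,\\
  \sum_{n=0}^\infty(R_1n+R_1/3+R_2)B_n'\JS MN^n
  &=R_3^{1/2}|M|^{1/3}N^{2/3}C_2^{-1}.
\end{align*}
{\scriptsize
$$\extrarowheight3pt\arraycolsep4pt
\begin{array}{l|rrrrr}\hline\hline
 D & M & N & R_1 & R_2 & R_3\\ \hline
-84 & 3^3 & 2^2\,7^2 & 4914 & 189/2 & 42\\
-40 & -5^3 & 3^7 & 10200 & 175 & 2\\
-51 & 2^{10} & 7^4 & 14688 & 384 & 2\\
-19 & -2^{10} & 3^7 & 23712 & 896 & 2\\
-168 & 5^6 & 7^2\,11^4 & 10773000 & 118125 & 42\\
-228 & -3^6\,5^6 & 2^6\,7^4\,19^2 & 3146100750 & 176023125/2 & 114\\
-123 & 2^{10}\,5^6 & 7^4\,19^4 & 1323972000 & 18960000 & 2\\
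-100 & -11^6 & 2^4\,3^7\,5\cdot7^4 & 820122270 & 10907545/2 & 2\\
-147 & 2^{10}\,3^3\,5^6\,7 & 11^4\,23^4 & 86680314000 & 2593080000 & 42\\
-67 & -2^{16}\,5^6 & 3^7\,7^4\,11^4 & 219324768000 & 2193920000 & 2\\
-372 & 3^3\,5^6\,11^6 & 2^2\,7^4\,19^4\,31^2
     & 62650568301750 & 3597211344375/2 & 186\\
-408 & 3^6\,5^6\,17^3 & 7^4\,11^4\,31^4 & 33316016526000 & 159415290000 & 1\\
-267^\dagger & 2^{16}\,5^6\,11^6 & 7^4\,31^4\,43^4
     & 45769617921456000 & 1027334373120000 & 2\\
\hline\hline
\end{array}
$$}%
\end{Theorem}

The unmarked rows form Theorem 1 of \cite{Yang}. The four rows marked
$\dagger$ appear in Remark 1 of that paper as numerical observations.

The proof goes as follows. The identities hold with some real number
$\lambda$ in place of $R_2/R_1$, and we show that $24(N-M)\lambda$ is an
integer. The reason is that a Hecke correspondence through the CM-point
acts on a ratio of hypergeometric solutions by a M\"obius
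transformation, and $\lambda$ records the position of its second fixed
point. If $\lambda$ were $p$-adically large, this fixed point would be
$p$-adically close to the first, and would yield a second CM-point of
discriminant $D$. But there is only one. Once the denominator is
bounded, an approximation to $\lambda$ determines it exactly. We also
prove some congruences for $\lambda$. Their only role is to bring the
required accuracy down to seven decimal places (nine in the marked
rows), so that the last step can be checked on a pocket calculator.

\begin{Remark}
Like \cite{Yang}, we take the values $M/N$ of the Hauptmodul from Elkies
\cite{Elkies} and Errthum \cite{Errthum}. Apart from classical facts,
the other results we use are the rationality of Hecke correspondences
and, for the congruences, Grothendieck's theorem on covers with
monodromy of order prime to $p$.

Several of the ideas have precedents. Milla \cite{Milla} finds the
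constant in the Chudnovsky series from an integrality statement and an
approximation. Yang \cite{Yang-special} remarked that his evaluations of
${}_2F_1$ at CM-points of $X_6^\ast$ could be obtained in the same way,
if integrality could be proved independently. Reading a constant such as
$\lambda$ from the local expansion of a modular equation goes back to
Masser \cite[Appendix I]{Masser} (see also \cite{Larson-Rolen}), and a
variant of it underlies the computation in \cite{Yang}. We have not seen
the argument with the second fixed point elsewhere.
\end{Remark}

Section \ref{section: formulas} recalls what we need about $X_6^\ast$
and states two results, Theorem \ref{theorem: main identities} on the
series and Theorem \ref{theorem: lambda} on the arithmetic of $\lambda$.
They are proved in Sections \ref{section: analytic} and
\ref{section: arithmetic}. In Section \ref{section: proof 1} we deduce
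Theorem \ref{theorem: identities}, using the numerical values listed in
the appendix.

\section{Ramanujan-type formulas on $X_6^\ast$}\label{section: formulas}

\subsection{The Shimura curve $X_6^\ast$}
The facts in this subsection are standard; see
\cite{Alsina-Bayer,Elkies}. Let $B$ be the quaternion algebra over $\Q$
with $I^2=-1$, $J^2=3$, $IJ=-JI$. It is ramified at $2$ and $3$, and
$\OO=\Z+\Z I+\Z J+\Z(1+I+J+IJ)/2$ is a maximal order. Write $\tr$ and
$\nr$ for the reduced trace and norm. Elements of positive norm act on
the upper half-plane $\HH$ through $I\mapsto\SM0{-1}10$ and
$J\mapsto\SM{\sqrt3}00{-\sqrt3}$. The elements of $\OO$ of norm $1$,
$2$, $3$ or $6$ normalize $\OO$, and their images form a group
$\Gamma^\ast\subset\mathrm{PSL}(2,\R)$. Those of norm $1$ give a
subgroup of index $4$. We set $X_6^\ast=\Gamma^\ast\backslash\HH$.

For $\alpha=aI-bJ+cIJ$ with $a>0$ and $\nr\alpha=a^2-3b^2-3c^2>0$, we
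denote the fixed point of $\alpha$ in $\HH$ by $(a,b,c)$. The hyperbolic
distance $d$ between two such points satisfies
\begin{equation}\label{equation: distance}
  \cosh d=\frac{aa'-3bb'-3cc'}{\sqrt{\nr\alpha\,\nr\alpha'}}.
\end{equation}
The group $\Gamma^\ast$ is the triangle group of the triangle
$0\le b\le c\le a/3$. The vertices
$$
  P_4=(1,0,0),\qquad P_2=(3,0,1),\qquad P_6=(3,1,1)
$$
are elliptic points of orders $4$, $2$, $6$.

We treat the two tables together. Let
$$
  (e,e',K_n,K_n',C)=(4,6,A_n,A_n',C_1)\quad\text{or}\quad
  (6,4,B_n,B_n',C_2),
$$
respectively, and let $x$ be the Hauptmodul with values $0,1,\infty$ at
$P_e,P_2,P_{e'}$. It maps the boundary of the triangle bijectively onto
$\R\cup\{\infty\}$. By Schwarz's theory, $\tau$ is locally a ratio of
two solutions of
\begin{equation}\label{equation: Schwarz}
  \frac{d^2f}{dx^2}+Qf=0,\qquad
  4Q=\frac{1-e^{-2}}{x^2}+\frac{3/4}{(x-1)^2}
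     +\frac{e^{-2}-e'^{-2}-3/4}{x(x-1)}.
\end{equation}
This is the normal form of the hypergeometric equation with solutions
$f_1$ and $x^{1/e}f_2$, where
$$
  f_1={}_2F_1\left(\sigma,\sigma';1-\tfrac1e;x\right),\quad
  f_2={}_2F_1\left(\sigma+\tfrac1e,\sigma'+\tfrac1e;1+\tfrac1e;x\right),
  \quad \sigma=\tfrac1{24},\quad\sigma'=\tfrac1{24}+\tfrac1{e'}.
$$
As $\sigma+\sigma'=1/2-1/e$, Clausen's identity gives
$f_1^2=\sum K_nx^n$ and $f_2^2=\sum K_n'x^n$.

\subsection{CM-points}
If $a,b,c$ are integers with greatest common divisor $1$, then $(a,b,c)$
is a CM-point, whose discriminant is that of the order
$\OO\cap\Q(\alpha)$. This is $-\nr\alpha$ if $a,b,c$ are all odd, and
$-4\nr\alpha$ otherwise. We use the following facts from
\cite{Elkies,Errthum}.
\begin{quote}
For each $D$ in Theorem \ref{theorem: identities}, the curve $X_6^\ast$
has exactly one CM-point of discriminant $D$, and $x=M/N$ there. The
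only CM-points of discriminants $-4$ and $-3$ are $P_4$ and $P_6$.
\end{quote}
All these $D$ are fundamental, except for $-75$, $-100$ and $-147$,
which have prime conductor in $\Q(\sqrt{-3})$ or $\Q(i)$. Each $D$ has
exactly one prime factor $\ell>3$. We call a prime \emph{good} for $D$
if it does not divide $\ell(\ell^2-1)$. Thus $2$ and $3$ are never good.

\subsection{Hecke correspondences}
For $m$ prime to $6$, let $\mathcal H_m$ be the set of elements of $\OO$
of norm $m$, $2m$, $3m$ or $6m$. Its image in $\mathrm{PSL}(2,\R)$ is
stable under $\Gamma^\ast$ on both sides and consists of finitely many
cosets. The Hecke correspondences, and the function $x$, are defined
over $\Q$ on the canonical model of $X_6^\ast$ \cite{Shimura,Elkies}.
That is, there are nonzero polynomials $\Phi_m\in\Q[X,Y]$ and
$L_m\in\Q[X]$ with
\begin{equation}\label{equation: Phi}
  \Phi_m(x(\tau),Y)=L_m(x(\tau))
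  \prod_{\beta\in\Gamma^\ast\backslash\mathcal H_m}(Y-x(\beta\tau)).
\end{equation}
We need only the existence of these polynomials.

\subsection{The main identities}
For a non-elliptic point $\tau_0$, put $x_0=x(\tau_0)$ and
\begin{equation}\label{equation: lambda}
  w=\frac{\tau-\tau_0}{\tau-\overline\tau_0},\qquad
  \kappa=\frac{d^2x/dw^2}{(dx/dw)^2}\bigg|_{w=0},\qquad
  \lambda=1-\frac1e-\frac{x_0}{2(1-x_0)}-x_0\kappa.
\end{equation}
Note that $\kappa$ is unchanged if $w$ is replaced by any local
parameter that is an odd function of $w$.

\begin{Theorem}\label{theorem: main identities}
Let $\tau_0$ be a point on the boundary of the triangle with
$0<|x_0|<1$, and let $d_0$ be its distance from $P_e$. Then
$$
  \sum_{n=0}^\infty(n+\lambda)K_nx_0^n
  =\frac{C|x_0|^{1/e}\sinh d_0}{e\sqrt{1-x_0}},\qquad
  \sum_{n=0}^\infty\Big(n+\frac2e+\lambda\Big)K_n'x_0^n
  =\frac{C^{-1}|x_0|^{-1/e}\sinh d_0}{e\sqrt{1-x_0}}.
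$$
\end{Theorem}

\begin{Theorem}\label{theorem: lambda}
Let $D,M,N$ be as in a row of Theorem \ref{theorem: identities}, and let
$\tau_0$ be a CM-point of discriminant $D$.
\begin{enumerate}
\item[(a)] The number $24(N-M)\lambda$ is an integer.
\item[(b)] Let $p$ be a good prime. Then $\lambda\in p\Z_p$ if
  $p\mid M$, $\ 12\lambda-1\in p\Z_p$ if $p\mid N$, and
  $(N-M)\lambda\in p\Z_p$ if $p\mid N-M$.
\end{enumerate}
\end{Theorem}

\section{Proof of the main identities (Theorem
\ref{theorem: main identities})}\label{section: analytic}

Let $\tau$ move along a side of the triangle through $P_e$, and let $d$
be its distance from $P_e$. The function
$(\tau-P_e)/(\tau-\overline P_e)$ is a ratio of solutions that vanishes
at $x=0$ and is multiplied by $\exp(2\pi i/e)$ when $x$ goes around $0$.
Hence it is a constant multiple of $x^{1/e}f_2/f_1$, and
\begin{equation}\label{equation: tanh}
  \tanh\frac d2=C_0|x|^{1/e}\frac{f_2}{f_1}
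\end{equation}
for some $C_0>0$.

To see that $C_0=C$, let $x\to1$. By \eqref{equation: distance}, the
left side tends to $\sqrt3-\sqrt2$ if $e=4$ and to $\sqrt2-1$ if $e=6$.
In both cases this equals
$2\cos(\pi/e')-2\sin(\pi/e)=4\sin\pi\sigma\sin\pi\sigma'$. Gauss's
formula for ${}_2F_1(1)$, followed by the reflection and duplication
formulas, gives
$$
  C_0=4\sin\pi\sigma\sin\pi\sigma'\,
  \frac{\Gamma(1-\frac1e)\Gamma(1-\sigma)\Gamma(1-\sigma')}
       {\Gamma(1+\frac1e)\Gamma(\frac12+\sigma)\Gamma(\frac12+\sigma')}
  =\frac{2^{1-2/e}\pi\,\Gamma(1-\frac1e)}
        {\Gamma(1+\frac1e)\Gamma(2\sigma)\Gamma(2\sigma')}.
$$
For $e=4$ this is $C_1$, because
$\Gamma(\frac1{12})\Gamma(\frac5{12})\Gamma(\frac34)
=2\pi\,3^{1/4}\Gamma(\frac14)$. For $e=6$ it is $C_2$, because
$\Gamma(\frac1{12})\Gamma(\frac7{12})=2^{5/6}\sqrt\pi\,\Gamma(\frac16)$,
$\Gamma(\frac16)\Gamma(\frac56)=2\pi$, and
$\Gamma(\frac16)\Gamma(\frac23)=2^{2/3}\sqrt\pi\,\Gamma(\frac13)$.

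Now let $\theta=x\,\partial/\partial x$. By Abel's formula for the
Wronskian, \eqref{equation: tanh} gives
$$
  f_1^2\,\theta\Big(\tanh\frac d2\Big)=W,\qquad\text{where}\quad
  W=\frac{C|x|^{1/e}}{e\sqrt{1-x}}.
$$
With $H=W/\theta d$, this and \eqref{equation: tanh} say that
$$
  f_1^2=H(\cosh d+1),\qquad C^2|x|^{2/e}f_2^2=H(\cosh d-1).
$$
The operator $\theta-\theta H/H$ sends both right-hand sides to
$W\sinh d$. It remains to evaluate
$$
  -\frac{\theta H}H=1+x\frac{d_{xx}}{d_x}-\frac1e-\frac x{2(1-x)}
$$
at $x_0$. Along the side, $w$ is a constant multiple of
$\tanh((d-d_0)/2)$, which is odd in $d-d_0$. So
$d_{xx}/d_x=-x_{dd}/x_d^2=-\kappa$ at $x_0$, and the value is $\lambda$.
Inserting the series for $f_1^2$ and $f_2^2$ proves the theorem. \qed

\begin{Remark}
This contains the eight identities of \cite[Theorem 2]{Yang}. The form
of weight $2e$ used there is a multiple of
$(dx/d\tau)^ex^{1-e}(1-x)^{-e/2}$. Write the corresponding differential
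as $\varphi(w)(dw)^e$. The constant called $S$ or $S'$ there is the
derivative of $\log(\varphi(w)/\varphi(-w))$ with respect to $x$ at
$w=0$, which is $-2e\lambda/x_0$. By \eqref{equation: distance},
$\sqrt{\nr\alpha}\,\sinh d_0$ equals $\sqrt3c$ or $\sqrt6c$ for $e=4$,
and $\sqrt6(c-b)$ or $\sqrt2(a-3c)$ for $e=6$, according as $x_0>0$ or
$x_0<0$. Multiplying our identities by $2e|x_0|^{-1/e}\sqrt{1-x_0}$
gives Yang's. (For $e=6$, the shift of $n$ and the exponent of $1/|x_0|$
in the second identity are both $1/3$. Some occurrences are misprinted
as $1/2$ in that theorem.)
\end{Remark}

\section{Proof of Theorem \ref{theorem: lambda}}\label{section: arithmetic}

Throughout this section, $\tau_0$ is a CM-point of discriminant $D$,
fixed by $\alpha=aI-bJ+cIJ$ with $\gcd(a,b,c)=1$, and $x_0=M/N$. When a
prime $p$ is under discussion, we identify the fields $\C$ and $\C_p$,
and $|\cdot|$ denotes the $p$-adic absolute value. Only algebraic
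objects and formal power series are carried across this identification.

\subsection{Fixed points of Hecke correspondences}
Let $x_1\in\C\setminus\{0,1\}$. By a \emph{branch of slope $\mu$} of
$\Phi_m$ at $x_1$ we mean a formal series
$\phi(X)=x_1+\mu(X-x_1)+\cdots$ with $\Phi_m(X,\phi(X))=0$. Choose
$\tau_1$ with $x(\tau_1)=x_1$. By \eqref{equation: Phi}, the branches at
$x_1$ are exactly the series defined by
$$
  \phi(x(\tau))=x(\beta\tau),\qquad
  \beta\in\mathcal H_m,\quad\beta\tau_1=\tau_1.
$$
Such a $\beta$ multiplies $(\tau-\tau_1)/(\tau-\overline\tau_1)$ by the
slope $\mu$, which is the ratio of its eigenvalues. Hence
\begin{equation}\label{equation: slope}
  \mu+\mu^{-1}+2=(\tr\beta)^2/\nr\beta.
\end{equation}

\begin{Lemma}\label{lemma: branch}
The number $\kappa$ is rational. Moreover, there are $m$ and
$\mu\ne0,1$ such that $\Phi_m$ has a branch of slope $\mu$ at $x_0$, but
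no branch of slope $\mu^{-1}$ at any $x_1\in\C\setminus\{0,1,x_0\}$.
\end{Lemma}

\begin{proof}
Write $\OO\cap\Q(\alpha)=\Z[\beta_0]$. Neither $2$ nor $3$ splits in
$\Q(\alpha)$, so after adding an integer to $\beta_0$ we may assume that
$m=\nr\beta_0$ is prime to $6$ and that $\tr\beta_0\ne0$. Then $\beta_0$
gives a branch of $\Phi_m$ at $x_0$ of some slope $\mu\neq0,1$.

Any branch at $x_0$, of slope $\mu'$ say, is induced by
$w\mapsto\mu'w$. It therefore begins
$$
  x_0+\mu'(X-x_0)+\tfrac12\kappa\mu'(\mu'-1)(X-x_0)^2+\cdots.
$$
Since $\Phi_m$ and $x_0$ are rational, every automorphism of $\C$
carries the branch of $\beta_0$ to a branch at $x_0$. Comparing
coefficients shows that it fixes $\kappa$. Thus $\kappa\in\Q$.

Suppose that $\beta\in\mathcal H_m$ gives a branch of slope $\mu^{-1}$
at $x_1=x(\tau_1)\in\C\setminus\{0,1\}$. By \eqref{equation: slope},
$(\tr\beta)^2/\nr\beta=(\tr\beta_0)^2/m\ne0$. So
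$\nr\beta/m\in\{1,2,3,6\}$ is a square. It follows that $\nr\beta=m$ and
$\tr\beta=\pm\tr\beta_0$, so that $\Z[\beta]$ has discriminant $D$.
Hence $\tau_1$ is a CM-point of discriminant $D$, $-3$ or $-4$. The last
two are excluded because $x_1\ne0,\infty$. The CM-point of discriminant
$D$ is unique, so $x_1=x_0$.
\end{proof}

\subsection{The denominator}
Let $r=(N-M)x_0=-M(x_0-1)$, and substitute $x=x_0+24r\xi$. As $r$ is an
integer multiple of both $x_0$ and $x_0-1$, the functions $r/x$ and
$r/(x-1)$ lie in $\Z[[\xi]]$. So \eqref{equation: Schwarz} becomes
$$
  \frac{d^2f}{d\xi^2}+qf=0,\qquad q=576r^2Q\in\Z[[\xi]].
$$
Recall that a Hurwitz series is a power series whose derivatives at $0$
are all integers. By Leibniz's rule, the solutions $1+O(\xi^2)$ and
$\xi+O(\xi^3)$ are Hurwitz series, and so is their quotient
$z=\xi+O(\xi^3)$. By the chain rule, the same is true of the inverse
series $\xi=\psi(z)=z+O(z^3)$. Put $T(z)=x_0+24r\psi(z)$, so that
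$x=T(z)$.

Both $z$ and $w$ are ratios of solutions vanishing at $x_0$. After
rescaling $w$, we thus have $z=w/(1-kw)$ for some constant $k$. Then
$x=x_0+24r(w+kw^2+\cdots)$, which gives
$$
  k=12r\kappa\in\Q.
$$
Take $m$ and $\mu$ from Lemma \ref{lemma: branch}. In terms of $z$, the
rotation $w\mapsto\mu w$ is
$$
  g(z)=\frac{\mu z}{1+(1-\mu)kz},
$$
and we have the identity of formal power series
\begin{equation}\label{equation: formal}
  \Phi_m\big(T(z),T(g(z))\big)=0.
\end{equation}
If $k\ne0$, then $g$ has the second fixed point $z_1=-1/k$, where
$g'(z_1)=\mu^{-1}$.

Let $p$ be any prime, and suppose that $|k|>p^{1/(p-1)}$. Let $\Delta$
be the disc $|z|\le|z_1|$ in $\C_p$. Since $|n!|\ge p^{-(n-1)/(p-1)}$,
the Hurwitz series $\psi$ converges on $\Delta$, with $|\psi(z)|=|z|$
and $|\psi'(z)|=1$. The set $\Delta\cap g^{-1}(\Delta)$ contains $0$ and
$z_1$. Being an intersection of two closed discs of $\PP^1$, it is a
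closed disc or a closed annulus. An analytic function on such a set is
determined by its Taylor series at one point
\cite[Chapter 2]{Fresnel}. Therefore \eqref{equation: formal} holds near
$z_1$ as well. As $T'(z_1)\neq0$, we obtain a branch of $\Phi_m$ of
slope $\mu^{-1}$ at $x_1=T(z_1)$. However,
$$
  0<|x_1-x_0|<|r|\le\min(|x_0|,|x_0-1|),
$$
so $x_1\notin\{0,1,x_0\}$. This contradicts Lemma \ref{lemma: branch}.

Thus $|k|\le p^{1/(p-1)}$ for every $p$. Since $k$ is rational, this
means that $2k\in\Z$. Finally, by \eqref{equation: lambda},
$$
  24(N-M)\lambda=24\Big(1-\frac1e\Big)(N-M)-12M-2k\in\Z.
$$
This proves Part (a).

\subsection{The congruences}
We use the following theorem of Grothendieck
\cite[Expos\'e XIII]{SGA1}; see also \cite[Section 1]{Wewers}.
\begin{quote}
Let $Z$ be a smooth projective connected curve over $\C_p$. Let
$s:Z\to\PP^1$ be a finite map, branched only over $0,1,\infty$, whose
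monodromy group has order prime to $p$. Then $Z$ has a smooth model over
the valuation ring, on which $s$ is a tame cover of $\PP^1$ branched
only along $0,1,\infty$. In particular, by Abhyankar's lemma, each
residue disc of $Z$ on which $|s|<1$ can be identified with the disc
$|u|<1$ in such a way that $s$ is a power of $u$.
\end{quote}

Let $\Gamma_n$ be the image in $\Gamma^\ast$ of the elements of norm $1$
in $1+n\OO$. It is a normal subgroup whose index divides
$4\,\#(\OO/n\OO)^\times$. Put
$$
  \Gamma'=\Gamma_3\cap\alpha^{-1}\Gamma_3\alpha,\qquad
  Z=\Gamma'\backslash\HH.
$$
Since $\Gamma_3$ is torsion-free, $Z$ has genus at least $2$, and
$x:Z\to\PP^1$ has ramification indices $e,2,e'$ over $0,1,\infty$. Since
$\alpha^2$ is a scalar, $\alpha$ induces an involution of $Z$, given by
$w\mapsto-w$ near $\tau_0$. Also, $\Gamma'$ contains
$\Gamma_{3\nr\alpha}$, and the prime factors of $3\nr\alpha$ are among
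$2,3,\ell$. The groups $(\OO/2\OO)^\times$, $(\OO/3\OO)^\times$ and
$(\OO/\ell\OO)^\times$ have orders $12$, $72$ and
$\ell(\ell-1)(\ell^2-1)$. So the order of the monodromy group of $x$ is
prime to every good prime.

Let $p$ be a good prime dividing $M$, $N$ or $N-M$, and let
$$
  (s,j)=(x,e),\qquad(1/x,e'),\qquad(1-x,2),
$$
respectively. Then $|s(\tau_0)|<1$, so $s=u^j$ on the residue disc of
$\tau_0$. A curve of genus at least $2$ has at most one smooth model.
Hence $\alpha$ preserves this disc, and $u\circ\alpha$ is a power series
in $u-u_0$ with integral coefficients, where $u_0=u(\tau_0)$. The local
parameter
$$
  v=\frac{u-u\circ\alpha}2=(u-u_0)+\cdots
$$
also has integral coefficients, and it is odd in $w$. Inverting, we get
$u=u_0+v+\gamma v^2+\cdots$ with $|\gamma|\le1$. At $v=0$, therefore,
$$
  \frac{s\,s_{vv}}{s_v^2}=1-\frac1j+\frac{2\gamma u_0}j
  \equiv1-\frac1j
$$
modulo the maximal ideal. In the three cases, the left side is
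$x_0\kappa$, $2-x_0\kappa$ and $(x_0-1)\kappa$. Substituting in
\eqref{equation: lambda}, we find, respectively,
$$
  \lambda\equiv0,\qquad
  \lambda\equiv\frac12-\frac1e-\frac1{e'}=\frac1{12},\qquad
  (1-x_0)\lambda\equiv0.
$$
As $\lambda$ is rational, this proves Part (b). \qed

\section{Proof of Theorem \ref{theorem: identities}}\label{section: proof 1}

Fix a row of Theorem \ref{theorem: identities} and put $\rho=R_2/R_1$.
Let $G_M$, $G_N$ and $V$ be the products of the good primes dividing
$M$, $N$ and $N-M$, and write $N-M=UV^2$. The next table lists these
numbers and $V\rho$. It also gives a CM-point $\tau_0=(a,b,c)$ of
discriminant $D$ on the boundary of the triangle, and the value of
$\sinh^2d_0$ obtained from \eqref{equation: distance}.
{\small
$$\extrarowheight2pt
\begin{array}{l|ccrrrrr}\hline\hline
D&\tau_0&\sinh^2d_0&G_M&G_N&U&V&V\rho\\ \hline
-120&(6,1,1)&1/5&7&1&2^4&19&7/12\\
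-52&(4,0,1)&3/13&1&5&13&23&9/26\\
-132&(6,0,1)&1/11&1&1&3^4&13&1/9\\
-75&(9,1,1)&2/25&11&1&1&17\cdot23&55/12\\
-43&(7,1,1)&6/43&1&5&43&19\cdot37&2583/172\\
-88&(5,0,1)&3/22&7&1&2^5&17\cdot41&63/8\\
-312&(9,0,1)&1/26&23&55&2^4\,3^5\,13&17\cdot43&161/52\\
-148&(7,0,2)&12/37&77&85&37&13\cdot47\cdot71&54747/74\\
-232^\dagger&(8,1,1)&3/29&209&23&2^3
  &13\cdot17\cdot41\cdot89\cdot113&11310453/8\\
-708^\dagger&(15,0,4)&16/59&3619&17&3^4
  &13\cdot19\cdot23\cdot37\cdot41\cdot109&135944116/9\\
-163^\dagger&(13,1,1)&6/163&3059&935&163
  &13\cdot67\cdot109\cdot139\cdot157&6804754677/652\\ \hline
-84&(6,1,2)&2/7&1&1&1&13&1/4\\
-40&(4,1,1)&1/5&1&1&2^3&17&7/24\\
-51&(9,1,3)&8/17&1&7&3^4\,17&1&4/153\\
-19&(5,1,1)&8/19&1&1&19&13&28/57\\
-168&(9,2,3)&1/7&5&11&2^3\,3^5&19&5/24\\
-228&(9,2,2)&6/19&1&7&1&13\cdot17\cdot37&915/4\\
-123&(15,3,5)&8/41&1&19&3^4\,41&13\cdot23&1580/369\\
-100&(7,2,2)&2/25&11&7&1&19\cdot23\cdot47&1639/12\\
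-147&(15,1,5)&32/49&5&253&1&17\cdot41\cdot47&980\\
-67&(11,3,3)&8/67&5&7&67&13\cdot43\cdot61&68560/201\\
-372&(12,1,4)&18/31&11&133&1&13\cdot23\cdot37\cdot61&77495/4\\
-408&(15,4,5)&1/17&5&2387&2^6&13\cdot19\cdot43\cdot67&3405\\
-267^\dagger&(21,3,7)&32/89&1&9331&3^6\,89
  &13\cdot17\cdot19\cdot71&5360080/801\\
\hline\hline
\end{array}
$$}%
In every row we have the exact equality
$$
  R_1^2\sinh^2d_0=e^2R_3|M|(N-M).
$$
So the right-hand sides in Theorem \ref{theorem: identities} are $R_1$
times those in Theorem \ref{theorem: main identities}, and all that
remains is to prove $\lambda=\rho$.

The table shows that the denominator of $V\rho$ divides $24U$, that
$G_M$ divides the numerator of $V\rho$, and that $G_N$ divides the
numerator of $12V\rho-V$. Hence $\rho$ has all the properties that
Theorem \ref{theorem: lambda} gives for $\lambda$. It follows that
$24UV^2(\lambda-\rho)$ is an integer divisible by $G_MG_NV$, that is,
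\begin{equation}\label{equation: gap}
  \lambda-\rho\in h\Z,\qquad h=\frac{G_MG_N}{24UV}.
\end{equation}
Put $\epsilon=10^{-7}$ in the unmarked rows and $\epsilon=10^{-9}$ in
the marked ones. The smallest $h$ in an unmarked row is
$35/54831192>6\cdot10^{-7}$, for $D=-67$. The smallest in a marked row
occurs for $D=-267$ and exceeds $2\cdot10^{-8}$. Thus $h>6\epsilon$ in
all cases.

On the other hand, Theorem \ref{theorem: main identities} says that
$\Sigma_1+\lambda\Sigma_0=E$, where
$$
  \Sigma_0=\sum_{n=0}^\infty K_nx_0^n,\qquad
  \Sigma_1=\sum_{n=0}^\infty nK_nx_0^n,\qquad
  E=\frac{C|x_0|^{1/e}\sinh d_0}{e\sqrt{1-x_0}}.
$$
The appendix lists $\Sigma_1$ and $E$ to within $\epsilon$, and
$\Sigma_0$ to within $10\epsilon$. The listed values satisfy
$|\Sigma_1+\rho\Sigma_0-E|<1.5\epsilon$ in every row. Since
$0<\rho<0.04$, the true values satisfy
$$
  |\lambda-\rho|\,\Sigma_0=|\Sigma_1+\rho\Sigma_0-E|<4\epsilon.
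$$
As $\Sigma_0>0.98$, we get $|\lambda-\rho|<5\epsilon<h$. By
\eqref{equation: gap}, $\lambda=\rho$. \qed

\medskip
For example, when $D=-120$, Theorem \ref{theorem: lambda} shows that
$\lambda$ is a multiple of $7/7296=0.00095\ldots$, and the appendix gives
$\lambda=0.0307\ldots$. Therefore $\lambda=32\cdot7/7296=7/228$.

\section*{Appendix. Numerical values used in the proof of Theorem
\ref{theorem: identities}}

The ratios of consecutive terms of the sequences $nA_n$ and $nB_n$,
$n\ge1$, are
$$
  \frac{(n+\frac1{12})(n+\frac14)(n+\frac5{12})}{n(n+\frac12)(n+\frac34)}
  \qquad\text{and}\qquad
  \frac{(n+\frac1{12})(n+\frac13)(n+\frac7{12})}{n(n+\frac23)(n+\frac56)}.
$$
Comparing coefficients shows that both are less than $1$. Since
$A_1=5/216$ and $B_1=7/240$, we have $0<K_n\le nK_n<0.03$ for $n\ge1$.
So the terms with $n\ge n_0\ge1$ contribute less than
$0.03|x_0|^{n_0}/(1-|x_0|)$ in absolute value to $\Sigma_0$ or
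$\Sigma_1$. With $n_0=80$ this is less than $\epsilon/5$ in every row,
and in most rows far fewer terms suffice. For $E$ we use
$C_1/4=0.0613776320\ldots$ and $C_2/6=0.0575280383\ldots$. Each entry
below is correct to within one unit in its last place.
{\footnotesize
$$\extrarowheight2pt\arraycolsep4pt
\begin{array}{l|lll||l|lll}\hline\hline
D&\Sigma_0&\phantom-\Sigma_1&E&D&\Sigma_0&\phantom-\Sigma_1&E\\ \hline
-120&0.986658&-0.0110223&0.0192698&
-84&1.004242&\phantom-0.0044861&0.0237984\\
-52&1.016937&\phantom-0.0231392&0.0384443&
-40&0.998368&-0.0015990&0.0155299\\
-132&1.003008&\phantom-0.0031576&0.0117303&
-51&1.015085&\phantom-0.0186731&0.0452113\\
-75&0.997638&-0.0022770&0.0094174&
-19&0.988259&-0.0101958&0.0271473\\
-43&0.993178&-0.0061587&0.0150575&
-168&1.000640&\phantom-0.0006458&0.0116177\\
-88&1.006474&\phantom-0.0072112&0.0185828&
-228&0.994425&-0.0052018&0.0226170\\
-312&1.000567&\phantom-0.0005721&0.0048100&
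-123&1.001521&\phantom-0.0015510&0.0158934\\
-148&1.030659&\phantom-0.0597259&0.0773029&
-100&0.999877&-0.0001226&0.0065265\\
-232^\dagger&0.99613232&-0.003645200&0.011809567&
-147&1.032605&\phantom-0.0554634&0.0863542\\
-708^\dagger&1.02251792&\phantom-0.035005652&0.051447551&
-67&0.999613&-0.0003847&0.0096145\\
-163^\dagger&0.99947949&-0.000516269&0.004518501&
-372&1.024897&\phantom-0.0363857&0.0658090\\
&&&&-408&1.000050&\phantom-0.0000503&0.0048355\\
&&&&-267^\dagger&1.00770326&\phantom-0.008544627&0.031163304\\
\hline\hline
\end{array}
$$}

\end{document}
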